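\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title{A uniform containment theorem for binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a radical ideal $I$ in a polynomial ring, the general theorems placing a symbolic power $I^{(m)}$ inside an ordinary power $I^r$ need $m/r$ to be about as large as the big height of $I$. We show that for binomial edge ideals an absolute constant suffices: $J_G^{(99r-98)}\subseteq J_G^r$ for every graph $G$, every $r$ and every field. Up to integral closure we find the best possible exponent: $J_G^{(2r-1)}\subseteq\overline{J_G^r}$. We also prove Harbourne's conjecture for all binomial edge ideals.
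\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $I$ be a nonzero proper homogeneous radical ideal in a polynomial ring $R$ over a field. Its $m$th symbolic power is $I^{(m)}=\bigcap_{\mathfrak p}(\mathfrak p^mR_{\mathfrak p}\cap R)$, where $\mathfrak p$ runs over the minimal primes of $I$. The containment problem asks when $I^{(m)}\subseteq I^r$. If $h$ is the big height of $I$ (the largest height of a minimal prime), then $I^{(hr)}\subseteq I^r$ by \cite{ELS,HH}. Harbourne conjectured that even $I^{(hr-h+1)}\subseteq I^r$ \cite{Primer}; this fails for some ideals but holds for many natural families. Two numbers, introduced in \cite{BH} and \cite{GHV}, measure how large $m/r$ really has to be.

\begin{defn}
The resurgence and the asymptotic resurgence of $I$ are
\[
\rho(I)=\sup\{m/r : I^{(m)}\not\subseteq I^r\},\qquad
\widehat\rho(I)=\sup\{m/r : I^{(mk)}\not\subseteq I^{rk}\text{ for all }k\gg0\}.
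\]
\end{defn}

Bisui, H\`a and Mahato \cite{BHM} recently proved that $\rho(I)<h$ whenever $h\geq2$. For squarefree monomial ideals there is a bound which does not grow with the height: H\`a and Trung \cite{HT} showed that $\rho(I)$ is at most the largest degree of a minimal generator. In particular, every monomial edge ideal has resurgence at most $2$. They asked whether containments of this kind hold for other radical ideals \cite[Question 3.9]{HT}.

We study this problem for the binomial edge ideals $J_G$ of \cite{HHHKR,Oh}. Here symbolic and ordinary powers agree for some classes of graphs, including closed graphs and caterpillars \cite{EH,JBR}, but not for all \cite{ERT}. The closest earlier work is that of Amalore Nambi and Selvaraja \cite{ANS}. They show that no constant $c<2$ has the property that $J_G^{(m)}\subseteq J_G^r$ for all $G$ and all $m\geq cr$. This leaves open whether any constant has it. For an arbitrary graph, the best upper bound we know of is the general one, $\rho(J_G)<h$, and $h\geq n-1$ when $G$ is connected with $n$ vertices. We prove that such a constant exists, and that for asymptotic resurgence the lower bound $2$ is the truth.

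\subsection{Preliminaries}

From now on $K$ is an arbitrary field, $G$ is a finite simple graph with vertex set $V$, and $R=K[x_v,y_v: v\in V]$. Put $f_{ab}=x_ay_b-x_by_a$. For an edge $e=\{a,b\}$, with its ends taken in a fixed order, we write $f_e=f_{ab}$. The subgraphs induced on $W$ and on $V\setminus W$ are denoted $G[W]$ and $G-W$. Ideals of subgraphs are extended to $R$, and a nonpositive power of an ideal is the unit ideal.

\begin{defn}
The binomial edge ideal of $G$ is $J_G=(f_e : e\in E(G))$. We let $Q_G$ be the ideal generated by all $f_{ab}$ with $a$ and $b$ in the same component of $G$. For $W\subseteq V$ we set $\mathfrak p_W=(x_w,y_w:w\in W)+Q_{G-W}$.
\end{defn}

The ideals $\mathfrak p_W$ are prime, $J_G=\bigcap_W\mathfrak p_W$, and $\mathfrak p_\emptyset=Q_G$ is a minimal prime of $J_G$ of height $|V|-c$, where $c$ is the number of components of $G$ \cite{HHHKR}. Moreover $\mathfrak p_W^{(m)}=\mathfrak p_W^m$ for all $m$ (see \cite{EH} or \cite[Section 2]{ANS}), so
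\begin{equation}\label{EqSym}
J_G^{(m)}=\bigcap_{W\subseteq V}\mathfrak p_W^m .
\end{equation}

Our main result is the following, in which a bar denotes integral closure.

\begin{thm}\label{ThmIntro}
Let $G$ be any graph and let $r\geq1$.
\begin{enumerate}[(a)]
\item If $m>99(r-1)$, then $J_G^{(m)}\subseteq J_G^r$.
\item If $m>2(r-1)$, then $J_G^{(m)}\subseteq\overline{J_G^r}$. For each $r\geq2$ there is a graph for which this fails when $m=2(r-1)$.
\end{enumerate}
\end{thm}

Part (a) is Theorem \ref{ThmUniform} and part (b) is Theorem \ref{ThmClosure}.

\begin{rem}
We do not determine the best constant in (a). It lies between $2$ and $99$, and we do not know whether $J_G^{(2r-1)}\subseteq J_G^r$ always holds.
\end{rem}

We prove (a) one multidegree at a time. Starting from a free complex whose zeroth homology is $R$ modulo a power of $J_G$, we show that this homology is detected on an open set where few of the pairs $(x_v,y_v)$ vanish. On that set, an element of a high symbolic power lies in a subcomplex with no homology in degree zero. These two steps need every edge to have an end in which the form has degree at least $3$. We arrange this by contracting small connected subgraphs. Testing membership in a power against a complex that need not be exact is an idea from proofs of the Brian\c con--Skoda theorem \cite{LT,MMRS}.

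Section \ref{SecApps} contains the following further results.

\begin{thm}\label{ThmIntro2}
Let $G$ be a graph with at least one edge, and let $r\geq1$.
\begin{enumerate}[(a)]
\item We have $\rho(J_G)\leq99$ and $\overline{J_G^{99r-98}}\subseteq J_G^r$. The supremum of $\widehat\rho(J_G)$ over all such graphs is $2$.
\item If $h$ is the big height of $J_G$, then $J_G^{(hr-h+1)}\subseteq J_G^r$.
\end{enumerate}
\end{thm}

See Corollary \ref{CorRes} for (a) and Theorem \ref{ThmHarbourne} for (b). Finally, Proposition \ref{PropQuadrics} shows that no constant works for all prime ideals generated in degrees at most $2$, so Theorem \ref{ThmIntro} depends on more than the degrees of the generators.

\section{Main Results}

\subsection{Forms of a Fixed Multidegree}

Grade $R$ by $\mathbb Z^V$, giving $x_v$ and $y_v$ the $v$th unit vector as degree. A \emph{form} is an element homogeneous for this grading. For $d\in\N^V$ and $W\subseteq V$, write $d(W)=\sum_{v\in W}d_v$. All the ideals above are generated by forms.

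\begin{lem}\label{LemMember}
A form $F$ of degree $d$ lies in $J_G^{(m)}$ if and only if $F\in Q_{G-W}^{\,m-d(W)}$ for every $W\subseteq V$.
\end{lem}

\begin{proof}
We have $\mathfrak p_W^m=\sum_j(x_w,y_w:w\in W)^jQ_{G-W}^{m-j}$, and the generators of $Q_{G-W}$ do not involve the variables of $W$. Thus $\mathfrak p_W^m$ and $Q_{G-W}^{m-d(W)}$ agree in degree $d$. Now use \eqref{EqSym}.
\end{proof}

In particular, a form in $J_G^{(m)}$ stays in the $m$th symbolic power when we delete the vertices with $d_v=0$. So in proving a containment we may assume that every $d_v$ is positive. The next lemma also follows from the prime decomposition in \cite{HHHKR}; we give a direct argument.

\begin{lem}\label{LemConnected}
Let $G[B]$ be connected, and let $F$ be a form of degree $d$ with $d_v\geq1$ for all $v\in B$. Suppose $F$ becomes zero when the pairs $(x_v,y_v)$, $v\in B$, are all replaced by one pair of new variables. Then $F\in J_{G[B]}$.
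\end{lem}

\begin{proof}
Taking coefficients with respect to the other variables, we may assume $B=V$. Then $F$ is a linear combination of differences of two monomials of degree $d$ with the same total degree in the $y$'s. View such a monomial as a way of filling $d_v$ slots at each vertex $v$ with the letters $x$ and $y$. Exchanging the letters in two slots at equal or adjacent vertices does not change the monomial modulo $J_G$. Since $G$ is connected and every vertex has a slot, these exchanges generate all permutations of the slots.
\end{proof}

\subsection{Heavy Multidegrees}

\begin{defn}
A degree $d\in\N^V$ is \emph{heavy} if $d_v\geq1$ for all $v$ and every edge of $G$ has an end $v$ with $d_v\geq3$.
\end{defn}

In this subsection we fix a heavy degree $d$ and an integer $t\geq0$. Put $V_0=\{v:d_v\leq2\}$ and $V_1=V\setminus V_0$. No edge has both ends in $V_0$.

Complexes are indexed homologically. We call a complex \emph{positive} if its homology vanishes in all degrees $\leq0$. A complex with a finite filtration whose successive quotients are positive is itself positive.

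\begin{notation}
For each edge $e$ let $z_e$ be a variable with the same multidegree as $f_e$. Let $\cL$ be the Koszul complex of the elements $f_e-z_e$ on the ring $R[z]/(z)^{t+1}$. Then
\[
H_0(\cL)=R/J_G^{t+1}.
\]
As an $R$-module, $\cL$ is free with basis $z^\beta\xi_A$, where $\beta\in\N^{E(G)}$, $|\beta|\leq t$ and $A\subseteq E(G)$. This element has homological degree $|A|$, and we write $\deg(\beta,A)$ for its multidegree. The $v$th entry of $\deg(\beta,A)$ counts the edges of $\beta$ and $A$ at $v$, with multiplicity.
\end{notation}

We now replace $R$ by a homotopy equivalent complex. Let $R_v=K[x_v,y_v]$, and let $C_v$ be the \v Cech complex
\[
R_v[x_v^{-1}]\oplus R_v[y_v^{-1}]\longrightarrow R_v[(x_vy_v)^{-1}],
\]
placed in degrees $0$ and $-1$, with its natural map $\iota:R_v\to C_v$. Let $C_v'$ be a copy of $C_v$ shifted down by one, and define
\[
P_v=R_v\oplus C_v\oplus C_v',\qquad \partial(a,b,c)=(0,\ \partial b,\ \iota a-b-\partial c).
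\]
The map $j_v:R_v\to P_v$, $a\mapsto(a,\iota a,0)$, is a homotopy equivalence, because its image is complementary to the contractible subcomplex $C_v\oplus C_v'$. The subcomplex $\Lambda_v=R_v\oplus C_v'$ has quotient $C_v$. By the cohomology of line bundles on $\P^1$, the following hold in internal degree $k$.
\begin{itemize}
\item The homology of $C_v$ lies in degree $0$ if $k\geq0$, vanishes if $k=-1$, and lies in degree $-1$ if $k\leq-2$.
\item The homology of $\Lambda_v$ vanishes if $k\geq-1$, and lies in degree $-2$ if $k\leq-2$.
\end{itemize}

Let $P=\bigotimes_vP_v$, the tensor product being over $K$. This is a complex of flat $R$-modules, and $j=\bigotimes_v j_v:R\to P$ is a homotopy equivalence. For $W\subseteq U\subseteq V$, let $P_{W,U}$ be the summand of $P$ whose factor at $v$ is $R_v$ if $v\in W$, is $C_v'$ if $v\in U\setminus W$, and is $C_v$ if $v\notin U$. Then
\begin{equation}\label{EqDiff}
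P=\bigoplus_{W\subseteq U}P_{W,U},\qquad
\partial P_{W,U}\subseteq P_{W,U}+\sum_{v\in W}P_{W\setminus\{v\},U}+\sum_{v\notin U}P_{W,U\cup\{v\}}.
\end{equation}
Set $\cT=(\cL\otimes_RP)_d$, so that $H_0(\cT)=(R/J_G^{t+1})_d$.

Call $U\subseteq V$ \emph{small} if $d(U\cap V_0)\leq t$ and $d(U\cap V_1)\leq9t$. A small set satisfies
\begin{equation}\label{EqSmall}
d(U)\leq10t\qquad\text{and}\qquad|U|\leq4t.
\end{equation}
By \eqref{EqDiff}, the summands $(\cL\otimes_RP_{W,U})_d$ with $U$ not small form a subcomplex $\cD$ of $\cT$. Our first step shows that it can be discarded.

\begin{lem}\label{LemDetect}
The complex $\cD$ is positive. Hence $(R/J_G^{t+1})_d\to H_0(\cT/\cD)$ is injective.
\end{lem}

\begin{proof}
Let $\cD_0\subseteq\cD$ be the subcomplex given by the condition $d(U\cap V_0)>t$. It is enough to show that $\cD/\cD_0$ and $\cD_0$ are positive.

Filter $\cD/\cD_0$ by $|A|-|U|$. Each term of the differential either preserves $(\beta,A,U)$ or lowers this number. So the successive quotients are direct sums of the complexes
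\[
\Big(\bigotimes_{v\in U}\Lambda_v\otimes\bigotimes_{v\notin U}C_v\Big)_{d-\deg(\beta,A)}
\]
shifted up by $|A|$. Put $N=\{v:\deg(\beta,A)_v\geq d_v+2\}$. By the K\"unneth formula, such a complex has homology only if $U\subseteq N$, and then only in degree $|A|-|N|-|U|$.

Counting ends of edges gives $2(|\beta|+|A|)\geq d(N)+2|N|$. The sets $U$ occurring in $\cD/\cD_0$ have $|U\cap V_0|\leq t$ and $d(U\cap V_1)>9t$. Also $d_v/2-1\geq d_v/6$ for $v\in V_1$. Therefore
\[
|A|-|N|-|U|\ \geq\ \sum_{v\in U}\Big(\frac{d_v}2-1\Big)-t\ \geq\ \frac{d(U\cap V_1)}6-\frac{|U\cap V_0|}2-t\ >\ 0.
\]

The condition defining $\cD_0$ involves only the factors at vertices of $V_0$. Thus we may replace $P_v$ by $R_v$ for every $v\in V_1$ without changing the homology of $\cD_0$. Filter as before. Now $U\subseteq V_0$, and the factors at $V_1$ are the rings $R_v$, which vanish in negative internal degrees. So homology occurs only if $U\subseteq N\subseteq V_0$, again in degree $|A|-|N|-|U|$. No edge has both ends in $N$, so $|\beta|+|A|\geq d(N)+2|N|$. Hence
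\[
|A|-|N|-|U|\geq d(N)-t\geq d(U)-t>0.\qedhere
\]
\end{proof}

The second step is to find a positive subcomplex of $\cT/\cD$ that contains the image of a high symbolic power. We need a standard fact about Koszul complexes.

\begin{lem}\label{LemKoszul}
Let $I$ be an ideal generated by a regular sequence in a ring $S$, with Koszul complex $\cK$. Let $\cK^q$ be the subcomplex whose $i$th term is $I^{q-i}\cK_i$. Then $\cK^q$ resolves $S/I$ if $q\leq0$ and is exact if $q\geq1$.
\end{lem}

\begin{proof}
For $q\leq0$ we have $\cK^q=\cK$. For $q\geq 0$, the quotient $\cK^q/\cK^{q+1}$ is the degree $q$ strand of the Koszul complex of the variables in the polynomial ring $\operatorname{gr}_I(S)$. It equals $S/I$ for $q=0$ and is exact for $q\geq1$. Hence $\cK^1$ is exact, and the rest follows by induction.
\end{proof}

Fix an integer $p>13t/2$. For $W\subseteq V$ set
\[
\cL^W=\bigoplus_{\beta,A}Q_{G-W}^{\,p-|\beta|-|A|}\,z^\beta\xi_A,
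\]
where only those $\beta$ and $A$ supported on the edges of $G-W$ are allowed. This is a subcomplex of $\cL$, and $\cL^W\subseteq\cL^{W'}$ when $W'\subseteq W$. By \eqref{EqDiff} and flatness,
\[
\cN=\bigoplus_{W\subseteq U,\ U\text{ small}}(\cL^W\otimes_RP_{W,U})_d
\]
is a subcomplex of $\cT/\cD$.

\begin{lem}\label{LemPositive}
The complex $\cN$ is positive.
\end{lem}

\begin{proof}
Filtering by $|U\setminus W|$, we may treat each pair $(W,U)$ separately. Let $X=(\P^1)^{V\setminus W}$. The tensor product of the $C_v$, $v\notin W$, computes the cohomology of quasi-coherent sheaves on $X$. The complex $\cL^W$ is extended from the polynomial ring in the variables outside $W$, and so defines a complex of sheaves on $X$. Thus $(\cL^W\otimes_RP_{W,U})_d$ computes a direct sum of copies of the hypercohomology of this complex twisted by $\cO_X(d)$, shifted down by $|U\setminus W|$.

The ideal $Q_{G-W}$ defines the ideal sheaf $\cI$ of the partial diagonal
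\[
Z=\prod_B\P^1\subseteq X,
\]
where $B$ runs over the components of $G-W$. Choose a spanning tree in each component, and let $T$ be the set of all their edges. Each $f_{ab}$ cuts out the diagonal of $\P^1\times\P^1$. So the $f_e$ with $e\in T$ generate $\cI$, and they form a regular sequence at each point of $Z$.

Write $A_0=A\setminus T$ and filter $\cL^W$ by $|A_0|-|\beta|$. The only terms of the differential that do not lower this number are the multiplications by $f_e$ with $e\in T$. On $X$, the successive quotients are therefore direct sums, indexed by $(\beta,A_0)$, of the complexes $\cK^q$ of these $f_e$, where $q=p-|\beta|-|A_0|$. Each is twisted by $d-\deg(\beta,A_0)$ and shifted up by $|A_0|$. They are exact away from $Z$. By Lemma \ref{LemKoszul}, a summand contributes only if
\[
|A_0|\geq p-|\beta|>\tfrac{11}2t,
\]
and in that case it resolves a line bundle on $Z$.

Let $a_B$ and $b_B$ be the numbers of edges of $A_0$ and of $\beta$ in the component $B$, counted with multiplicity. Our line bundle has degree $d(B)-2(a_B+b_B)$ on the factor indexed by $B$. Its only possible cohomology is $H^k$, where $k$ is the number of components with
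\[
a_B+b_B\geq d(B)/2+1.
\]
Such a component contains an edge, so $d(B)\geq4$. If $a_B=0$, it follows that $b_B\geq3$. If $a_B>0$, then $B$ contains a cycle. A cycle has at least three vertices, at least two of them in $V_1$, so $d(B)\geq7$ and $a_B+b_B\geq5$. In both cases $a_B/5+b_B/3\geq1$, and hence $k\leq|A_0|/5+t/3$.

By \eqref{EqSmall}, the homological degree of this contribution to $\cN$ is
\[
|A_0|-k-|U\setminus W|\ \geq\ \frac45|A_0|-\frac t3-4t\ >\ \frac{22}5t-\frac{13}3t\ \geq\ 0.\qedhere
\]
\end{proof}

Together, Lemmas \ref{LemDetect} and \ref{LemPositive} give a containment in heavy degrees.

\begin{prop}\label{PropHeavy}
Let $F\in J_G^{(m)}$ be a form of heavy degree $d$, and let $t\geq0$ be an integer with $m>33t/2$. Then $F\in J_G^{t+1}$.
\end{prop}

\begin{proof}
Take $p=m-10t$, so that $p>13t/2$. The class of $F$ in $H_0(\cT/\cD)$ is represented by the cycle $F\otimes j(1)$. Its components lie in $F\otimes P_{W,W}$ with $W$ small. For such $W$, Lemma \ref{LemMember} and \eqref{EqSmall} give $F\in Q_{G-W}^p\subseteq\cL^W$. So the cycle lies in $\cN$, and it is a boundary by Lemma \ref{LemPositive}. By Lemma \ref{LemDetect}, $F\in J_G^{t+1}$.
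\end{proof}

\subsection{Arbitrary Multidegrees}

To pass to a heavy degree, we group the vertices into blocks.

\begin{lem}\label{LemBlocks}
Suppose $d_v\geq1$ for all $v$. Then $V$ can be partitioned into blocks $B$, each inducing a connected subgraph, such that:
\begin{enumerate}[(a)]
\item every block with more than one vertex has $d(B)\leq4$;
\item no edge joins two distinct blocks $B,B'$ with $d(B)\leq2$ and $d(B')\leq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Make each vertex with $d_v\geq3$ a block. Among the other vertices, take as blocks a maximal family of disjoint connected sets $B$ with $d(B)\in\{3,4\}$. The remaining blocks are the components of the graph induced on the vertices left over. Each of these has $d(B)\leq2$. Otherwise we could grow a connected subset one vertex at a time, in steps of size at most $2$, until its total was $3$ or $4$, contradicting maximality. No edge joins two of these components.
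\end{proof}

\begin{thm}\label{ThmUniform}
For every graph $G$ and all $r\geq1$ and $m>99(r-1)$, we have $J_G^{(m)}\subseteq J_G^r$.
\end{thm}

\begin{proof}
Let $F\in J_G^{(m)}$ be a form of degree $d$. We may assume that all $d_v\geq1$. Choose blocks as in Lemma \ref{LemBlocks}, and call a block \emph{compound} if it has more than one vertex. Let $G'$ be the simple graph whose vertices are the blocks, two blocks being adjacent when an edge of $G$ joins them. The degree $(d(B))_B$ is heavy for $G'$, and its restriction is heavy for each induced subgraph of $G'$.

For a block $B$, let $M_B$ be the space of forms of degree $(d_v)_{v\in B}$ in the variables of $B$. Thus $R_d=\bigotimes_BM_B$. Identifying the pairs of variables in $B$ gives a surjection
\[
\pi_B:M_B\longrightarrow K[x_B,y_B]_{d(B)},
\]
whose kernel lies in $J_G$ by Lemma \ref{LemConnected}. Choose a $K$-linear section $\sigma_B$. For a block with one vertex, both maps are the identity. We write $\pi$ and $\sigma$ for tensor products of these maps. We regard $\sigma$ as linear over the variables of the one-vertex blocks.

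\textbf{Step 1: decomposing $F$.} Use $M_B=\ker\pi_B\oplus\operatorname{im}\sigma_B$ at each compound block, and choose bases of the kernels. This writes $F$ as a sum of terms
\[
g\cdot\sigma(F'),\qquad g\in\bigotimes_{B\in Y}\ker\pi_B,\qquad F'=(\lambda\otimes\pi)(F).
\]
Here $Y$ is a set of compound blocks, $\lambda$ is a linear functional on $\bigotimes_{B\in Y}M_B$, and $\pi$ acts on the blocks outside $Y$. We have $g\in J_G^{|Y|}$. So we may assume that $s=r-|Y|$ is positive, and it suffices to prove $\sigma(F')\in J_G^s$.

\textbf{Step 2: the contracted graph.} Let $W'$ be a set of blocks outside $Y$, and let $W$ be the union of the blocks in $W'\cup Y$. By Lemma \ref{LemMember}, $F\in Q_{G-W}^{m-d(W)}$. The generators of $Q_{G-W}$ do not involve the blocks of $Y$, and identifying the variables in each block sends them into $Q_{G'-Y-W'}$. Hence $F'\in Q_{G'-Y-W'}^{m-d(W)}$. Since $d(W)\leq\sum_{B\in W'}d(B)+4|Y|$, Lemma \ref{LemMember} gives
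\[
F'\in J_{G'-Y}^{(m-4|Y|)}.
\]
Put $t=6(s-1)$. Then $m-4|Y|>99(s-1)=33t/2$, so $F'\in J_{G'-Y}^{t+1}$ by Proposition \ref{PropHeavy}.

\textbf{Step 3: returning to $G$.} The form $F'$ is a linear combination of forms $\mu f_{e_0}\cdots f_{e_t}$ of the same degree, where $\mu$ is a monomial and the $e_i$ are edges of $G'-Y$, possibly repeated. Fix one such form $\Phi$. A compound block $B$ meets at most $d(B)\leq4$ of the $e_i$. In the multigraph formed by the $e_i$, split each one-vertex block into vertices of degree one. The result is loopless and has maximum degree at most $4$.

By Shannon's theorem \cite{Sh}, the edges of a loopless multigraph of maximum degree $\Delta$ can be partitioned into $\lfloor3\Delta/2\rfloor$ matchings. We have $6(s-1)+1$ edges and six matchings, so one matching has at least $s$ edges. After renumbering, each compound block meets at most one of $e_0,\dots,e_{s-1}$.

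Expand the other factors of $\Phi$ into monomials. Each resulting term can be written as
\[
\mu'\prod_{i=0}^{s-1}(\mu_if_{e_i}),
\]
where $\mu_i$ collects the variables of the compound ends of $e_i$, and $\mu'$ collects all remaining variables. Each compound block now occurs in just one factor. Hence $\sigma$ sends this term to $\sigma(\mu')\prod_i\sigma(\mu_if_{e_i})$.

If $e_i$ joins $B$ and $B'$, then $G[B\cup B']$ is connected and $\sigma(\mu_if_{e_i})$ has positive degree at each of its vertices. Identifying all pairs of variables in $B\cup B'$ kills this form, because $\pi\sigma$ is the identity and $f_{e_i}$ becomes zero. By Lemma \ref{LemConnected}, $\sigma(\mu_if_{e_i})\in J_G$. Therefore $\sigma(F')\in J_G^s$.
\end{proof}

\subsection{Integral Closures}

For integral closures we can work with valuations, as in \cite{DFMS}, and obtain the exact exponent. The argument is a version of the familiar rounding of a fractional vertex cover at a threshold.

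\begin{thm}\label{ThmClosure}
For every graph $G$ and every $r\geq1$, we have $J_G^{(2r-1)}\subseteq\overline{J_G^r}$. If $r\geq2$ and $G$ is the complete graph on $2r-1$ vertices with a pendant edge at each vertex, then $J_G^{(2r-2)}\not\subseteq\overline{J_G^r}$.
\end{thm}

\begin{proof}
Put $m=2r-1$, and let $F\in J_G^{(m)}$ be a nonzero form of degree $d$ with all $d_v\geq1$. Integral dependence descends along field extensions, so by \eqref{EqSym} we may assume $K$ is infinite. Let $\nu$ be a real valuation which is nonnegative on $R$ and has $\nu(J_G)=1$. By the valuative criterion for integral dependence \cite[Section 6.8]{HS}, it suffices to show $\nu(F)\geq(m+1)/2$.

Replacing every $x_v$ by $x_v+cy_v$, for one general $c\in K$, fixes each $f_{ab}$ and lets us assume $\nu(x_v)\leq\nu(y_v)$. Set
\[
u_v=y_v/x_v,\qquad\alpha_v=\nu(x_v),\qquad\eta_{ab}=\nu(u_a-u_b).
\]
Then $\alpha_a+\alpha_b+\eta_{ab}\geq1$ for each edge $\{a,b\}$, and $F=F_0\prod_vx_v^{d_v}$ with $F_0\in K[u]$.

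For $\theta>0$, let $W_\theta=\{v:\alpha_v\geq\theta\}$ and $s(\theta)=d(W_\theta)$. Let $\Gamma_\theta$ be the graph on $V$ whose edges are the pairs with $\eta_{ab}\geq\theta$, and let $\omega(\theta)$ be the largest $q$ with $F\in Q_{\Gamma_\theta}^q$. Both $s$ and $\omega$ are nonincreasing.

The spaces $L_\theta$ spanned by the $u_a-u_b$ with $\eta_{ab}\geq\theta$ form a chain. Choose a basis $\{\ell_i\}$ of the linear forms in $K[u]$ that contains a basis of every $L_\theta$. We have $\nu(\ell_i)\geq0$, and $\nu(\ell_i)\geq\theta$ whenever $\ell_i\in L_\theta$. Since $F_0\in(L_\theta)^{\omega(\theta)}$, every monomial in the $\ell_i$ occurring in $F_0$ has at least $\omega(\theta)$ factors in $L_\theta$. Integrating over $\theta$ gives
\[
\nu(F)\geq\int_0^\infty s(\theta)\,d\theta+\int_0^1\omega(\theta)\,d\theta=\frac{m+1}2+\int_0^\infty g(\theta)\,d\theta,
\]
where $g(\theta)=s(\theta)+2\omega(1-2\theta)-m-1$ for $\theta<1/2$, and $g(\theta)=s(\theta)$ for $\theta\geq1/2$. It remains to show that the integral of $g$ is nonnegative.

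For $\theta<1/2$, every edge of $G-W_\theta$ is an edge of $\Gamma_{1-2\theta}$. Lemma \ref{LemMember} then gives $s(\theta)+\omega(1-2\theta)\geq m$. Hence $g\geq0$, except that $g=-1$ on
\[
\Theta=\{\theta\in(0,1/2): s(\theta)=m\text{ and }\omega(1-2\theta)=0\}.
\]
By monotonicity $\Theta$ is an interval, and we may assume it has endpoints $\theta_1<\theta_2$. The set $W=W_\theta$ is the same for all $\theta\in\Theta$. It has $d(W)=m$, and $\alpha_b\leq\theta_1$ for $b\notin W$.

Let $v\in W$ and $\theta\in\Theta$. Lemma \ref{LemMember} gives $F\in Q_{G-(W\setminus\{v\})}$, whereas $F\notin Q_{\Gamma_{1-2\theta}}$. So there is an edge $\{v,b\}$ with $b\notin W$ and $\eta_{vb}<1-2\theta$. It follows that $\alpha_v>2\theta-\theta_1$, and in the limit $\alpha_v\geq2\theta_2-\theta_1$. Thus $s=m$ on the interval $(\theta_2,2\theta_2-\theta_1)$. This interval is disjoint from $\Theta$, so $g\geq1$ on it. As it has the same length as $\Theta$, the first statement follows.

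For the second we use the localization of \cite[Theorem 1.5]{ANS}. Let $1,\dots,2r-1$ be the vertices of the complete graph, and let $i'$ be the pendant neighbor of $i$. Invert all $x_{i'}$ and all $f_{i'j'}$ with $i\neq j$. The elements $x_i$ and $w_i=f_{ii'}$ are then polynomial variables over the localized ring of the pendant vertices. Modulo the $w$'s, each $f_{ij}$ is a unit times $x_ix_j$, so $J_G$ becomes $(w_1,\dots,w_{2r-1})+(x_ix_j:i\neq j)$. The monomial $x_1\cdots x_{2r-1}$ lies in the $(2r-2)$th symbolic power of this ideal. The valuation giving each $x_i$ weight $1$ and each $w_i$ weight $2$ shows that it is not integral over the $r$th power.
\end{proof}

\section{Consequences and Applications}\label{SecApps}

\subsection{Resurgence and the Brian\c con--Skoda Property}

The exponent in the usual Brian\c con--Skoda theorem involves the dimension of the ring or the analytic spread of the ideal. Theorem \ref{ThmUniform} gives one that involves neither.

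\begin{cor}\label{CorRes}
For every graph $G$ with an edge, $\rho(J_G)\leq99$, $\widehat\rho(J_G)\leq2$, and $\overline{J_G^{99r-98}}\subseteq J_G^r$ for all $r\geq1$. The supremum of $\widehat\rho(J_G)$ over all such graphs is $2$.
\end{cor}

\begin{proof}
The bound on $\rho$ is immediate from Theorem \ref{ThmUniform}. Symbolic powers of a radical ideal in $R$ are integrally closed, so $\overline{J_G^{99r-98}}\subseteq J_G^{(99r-98)}\subseteq J_G^r$. By \cite[Section 4]{DFMS}, $\widehat\rho(I)=\sup\{m/r:I^{(m)}\not\subseteq\overline{I^r}\}$. Theorem \ref{ThmClosure} therefore gives $\widehat\rho(J_G)\leq2$ for all $G$, and for each $r\geq 2$ a graph with $\widehat\rho(J_G)\geq2-2/r$.
\end{proof}

\subsection{Harbourne's Conjecture}

Harbourne's containment holds for ideals defining $F$-pure rings \cite{GH}. In positive characteristic this covers the binomial edge ideals of weakly closed graphs \cite{Ma}, but there are graphs for which $R/J_G$ is not $F$-pure in any characteristic \cite{LM}. Theorem \ref{ThmUniform} gives the containment once $h\geq99$. The following argument works for every $h$.

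\begin{thm}\label{ThmHarbourne}
Let $G$ have $n$ vertices, $c$ components and at least one edge. Then $J_G^{((n-c)(r-1)+1)}\subseteq J_G^r$ for all $r\geq1$. In particular, $J_G^{(hr-h+1)}\subseteq J_G^r$, where $h$ is the big height of $J_G$.
\end{thm}

\begin{proof}
Let $F$ be a form of degree $d$ in $J_G^{((n-c)(r-1)+1)}$, and call a vertex \emph{large} if $d_v\geq r$. We choose a set $W$ as follows. From a component with at least two large vertices, take all vertices that are not large. In any other component with an edge, pick an edge containing the large vertex if there is one, and take all vertices except the ends of that edge.

Then $W$ has no large vertex and $|W|\leq n-c-1$. So $d(W)\leq(n-c-1)(r-1)$, and Lemma \ref{LemMember} gives $F\in Q_{G-W}^r$. Thus $F$ is a sum of forms $gf_{a_1b_1}\cdots f_{a_rb_r}$ of degree $d$, with each pair $a_i,b_i$ in a component of $G-W$.

Suppose $\{a_i,b_i\}$ is not an edge. Its component $B$ then has at least three vertices, so all vertices of $B$ are large. The other $r-1$ minors have total degree at most $r-1$ at each vertex, so $gf_{a_ib_i}$ has positive degree throughout $B$. By Lemma \ref{LemConnected}, $gf_{a_ib_i}\in J_{G[B]}$. We can therefore rewrite the term as a sum of terms of the same kind, in which the $i$th pair is an edge and the other pairs are unchanged. Doing this for each $i$ gives $F\in J_G^r$. The last statement holds because $h\geq n-c$.
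\end{proof}

\subsection{Other Ideals Generated in Low Degree}

Theorem \ref{ThmIntro} gives a positive answer to the question of H\`a and Trung for binomial edge ideals. A Veronese embedding shows that the degrees of the generators alone do not bound the resurgence.

\begin{prop}\label{PropQuadrics}
For each $m\geq2$ there is a homogeneous prime ideal $I$, generated in degrees at most $2$, with $I^{(m)}\not\subseteq I^2$.
\end{prop}

\begin{proof}
Let $M$ be a generic square matrix of size $2m-1$, and let $I_0\subseteq K[M]$ be the prime ideal of its $m$-minors. After inverting an $(m-1)$-minor, $\det M$ is a unit times an $m\times m$ determinant with entries in $I_0$. So $\det M\in I_0^{(m)}$, while $\det M\notin I_0^2$ for degree reasons.

Let $S$ be the polynomial ring with one variable for each monomial of degree $m$ in $K[x_0,M]$. Let $I$ be the kernel of $S\to K[x_0,M]/(I_0)$. It is prime, and it is generated by the Veronese quadrics and by linear forms representing the $m$-minors. Let $w_0$ be the variable corresponding to $x_0^m$. After a change of coordinates,
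\[
S[w_0^{-1}]=K[M][w_0^{\pm1},w_1,\dots,w_k]\quad\text{and}\quad IS[w_0^{-1}]=(I_0,w_1,\dots,w_k).
\]
The element $\det M$ lies in the $m$th symbolic power of this ideal. Setting $w_0=1$ and $w_1=\cdots=w_k=0$ shows that it does not lie in its square. Hence $I^{(m)}\not\subseteq I^2$.
\end{proof}

\end{document}
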